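\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Po}{Po}

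\title{Dimension-free limit laws for large $k$th-nearest neighbor balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ independent points of a separable Hilbert space whose common law is comparable to a log-concave measure. We show that the number of $k$th-nearest neighbor balls with large probability content is within $O(1/\log n)$, in total variation, of a Poisson variable with the same mean. The constant depends neither on the log-concave measure nor on the dimension, which may be infinite. For $k=1$ the error is smaller than every power of $1/\log n$. This extends a theorem of Chenavier, Henze and Otto from a cube of fixed dimension to all convex bodies, Gaussian measures and other log-concave laws at once. For $k\ge2$, their rate $\log\log n/\log n$ turns out to be exact, with the same leading constant throughout this class.
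\end{abstract}

\section{Introduction and main results}

Let $X_1,\ldots,X_n$ be i.i.d.\ points of a separable metric space, and suppose that their law $\mu$ gives no mass to spheres. Fix $k\ge 1$ and $t\in\RR$. Write $B(x,r)$ for a closed ball and $R_{i,n,k}$ for the distance from $X_i$ to its $k$th-nearest neighbor in the sample. We study
\[
C_{n,k}:=\sum_{i=1}^n\ind\big\{\mu\big(B(X_i,R_{i,n,k})\big)>v_{n,k}\big\},\qquad
v_{n,k}:=\frac{t+\log n+(k-1)\log\log n-\log(k-1)!}{n}.
\]
Chenavier, Henze and Otto \cite{CHO} observed that the mean
\begin{equation}\label{mean}
\lambda_n:=\E[C_{n,k}]=n\,\PP\big({\rm Bin}(n-1,v_{n,k})\le k-1\big)
\end{equation}
does not depend on $\mu$ and tends to $\ee^{-t}$. Let $Z\sim\Po(\ee^{-t})$, and normalize total variation as in \cite{CHO}, that is, $d_{TV}(Y,Z)=\sum_j|\PP(Y=j)-\PP(Z=j)|$. Their main result, Theorem~1.2 of \cite{CHO}, is
\begin{equation}\label{old}
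d_{TV}(C_{n,k},Z)=O\Big(\frac{\log\log n}{\log n}\Big)
\end{equation}
for densities on $[0,1]^d$ that are bounded above and away from zero, with $d$ fixed. They raise three questions: whether the cube can be replaced by a convex body, whether the density may approach zero, and whether there are conditions for a limit law beyond finite dimension.

The Poisson limit for $k=1$ is due to Gy\"orfi, Henze and Walk \cite{GHW}, under a doubling condition and a condition on the overlap of balls. Approximations of the whole process of exceedances were obtained by Otto \cite{O} for Poisson input, and by Bobrowski, Schulte and Yogeshwaran \cite{BSY} for Poisson and binomial input. Otto and Th\"ale \cite{OT} treat hyperbolic space. In all these works the dimension is fixed.

Here we remove the dimension from the problem. Let $\HH$ be a real separable Hilbert space of finite or infinite dimension. A Borel probability measure $\mu_0$ on $\HH$ is \emph{log-concave} if
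\begin{equation}\label{BM}
\mu_0\big((1-\tau)A+\tau A'\big)\ge\mu_0(A)^{1-\tau}\mu_0(A')^{\tau}
\end{equation}
for all nonempty compact sets $A,A'$ and $0<\tau<1$; see \cite{Bo}. Our only assumption is that, for some $\gamma\ge1$,
\begin{equation}\label{A}
\gamma^{-1}\mu_0\le\mu\le\gamma\mu_0,\qquad\text{where $\mu_0$ is log-concave and not a point mass.}
\end{equation}
The setting of \eqref{old} is the case where $\mu_0$ is uniform on the cube. One may also take the uniform law on any convex body, any log-concave density (bounded below or not), or any nonconstant Gaussian element of $\HH$, such as Brownian motion in $L^2[0,1]$.

\begin{theorem}\label{main}
There are constants $C$ and $n_0$, depending only on $k$, $t$ and $\gamma$, such that every $\mu$ satisfying \eqref{A} obeys
\[
d_{TV}\big(C_{n,k},\Po(\lambda_n)\big)\le\frac{C}{\log n},\qquad n\ge n_0 .
\]
If $k=1$, the bound improves to $C(\log n)^{-\beta}$ for every $\beta>0$, with $C$ and $n_0$ then also depending on $\beta$.
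\end{theorem}

In particular, both $\mu$ and the dimension may vary arbitrarily with $n$. The error in \eqref{old} can now be identified.

\begin{corollary}\label{cor}
Uniformly over all $\HH$ and all $\mu$ satisfying \eqref{A} with a given $\gamma$,
\[
d_{TV}(C_{n,k},Z)=2(k-1)^2\,\ee^{-t}\max_{j\ge0}\PP(Z=j)\;\frac{\log\log n}{\log n}+O\Big(\frac1{\log n}\Big).
\]
For $k=1$, the left side is $O((\log n)^{-\beta})$ for every $\beta$. With the same uniformity, $P_{n,k}:=\max_i\mu(B(X_i,R_{i,n,k}))$ satisfies
\[
\PP\big(nP_{n,k}-\log n-(k-1)\log\log n+\log(k-1)!\le t\big)\to\exp(-\ee^{-t}).
\]
\end{corollary}

\begin{remark}\label{example}
No dimension-free bound holds for all densities. Let $X_i=(1+U_i)\Theta_i$, with independent $U_i$ uniform on $[0,1]$ and $\Theta_i$ uniform on the unit sphere of $\RR^d$. For fixed $n$ and $d\to\infty$, we have $|X_i-X_j|^2\to(1+U_i)^2+(1+U_j)^2$ in probability, and $\mu(B(X_i,R_{i,n,k}))$ tends to the $k$th smallest of the $U_j$, $j\ne i$. Hence $\liminf_{d}\PP(C_{n,k}=0)\ge\PP({\rm Bin}(n,v_{n,k})>k)$, which tends to $1$ as $n\to\infty$. In this example all points have essentially the same neighbors. This is an extreme form of the hub phenomenon described in \cite{RNI}.
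\end{remark}

\begin{remark}
As in \cite{CHO}, we use the Chen--Stein method. However, subcubes, doubling and cone coverings are not available uniformly in the dimension. We instead compare balls with Gaussian tilts of $\mu_0$. Following a covariance matrix along a family of tilts is an idea familiar from \cite{K,El}. Two recent results of convex geometry are used: the slicing theorem of Klartag and Lehec \cite{KL}, and the variance bound for quadratic forms in the preprint \cite{Le} of Letwin. The latter also follows, with another absolute constant, from the proof of the Kannan--Lov\'asz--Simonovits conjecture presented in \cite{BKL}.
\end{remark}

\section{Proofs}

We abbreviate $L=\log n$ and $v=v_{n,k}$, and we fix $\beta\ge2$. Positive constants $c,C$ may change from line to line and depend only on $k,t,\gamma,\beta$. We always assume that $n$ is large in terms of these parameters. We write $a\asymp b$ for $cb\le a\le Cb$.

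\subsection{Proof of Theorem \ref{main}}

\paragraph{Reduction to finite dimension}
The support of $\mu_0$ is convex, and $r\mapsto\mu_0(B(x,r))$ is log-concave. This function can therefore jump only where the ball first touches the support, and it touches in a single point. Since $\mu_0$ has no atoms, spheres are null sets.

If $\dim\HH=\infty$, project the sample onto the first $d$ vectors of an orthonormal basis. For large $d$, the projected law satisfies \eqref{A} with the same $\gamma$. As $d\to\infty$, the projected distances converge. The distribution function of the projected distance from $x$ to a $\mu$-random point also converges, and uniformly, because its limit is continuous. So the probability contents converge almost surely, and their limits almost surely differ from $v$. Thus the projected counts converge almost surely to $C_{n,k}$.

It is therefore enough to treat $\HH=\RR^d$. After passing to the affine hull of the support, we may assume that $\mu_0$ has a log-concave density $f_0$.

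\paragraph{Three overlap bounds}
Let $B_x=B(x,r_x)$ be the ball with $\mu(B_x)=v$, and put
\[
\delta(x,y):=\mu(B_y\setminus B_x)/v=\delta(y,x),\qquad \varepsilon_n:=L^{-1/400},\qquad\mu^2:=\mu\otimes\mu .
\]
The geometric content of the theorem lies in the following propositions, which are proved in Sections \ref{s1}--\ref{s3}.

\begin{proposition}\label{P1}
If $S$ is convex and $\mu_0(S)\le Lv$, then
$\mu\{y:\mu(S\cap B_y)\ge vL^{-\beta}\}\le v\exp(L^{1-1/200})$.
\end{proposition}

\begin{proposition}\label{P2}
For all $\varepsilon>0$, we have $\mu^2\{(x,y):y\in B_x,\ \delta(x,y)\le\varepsilon\}\le C\varepsilon v+6v^{5/3}$.
\end{proposition}

\begin{proposition}\label{P3}
We have $\mu^2\{(x,y):y\notin B_x,\ x\notin B_y,\ \delta(x,y)\le\varepsilon_n\}\le 2vL^{-\beta}$.
\end{proposition}

\paragraph{The Chen--Stein step}
Let $I_i$ be the indicator that $B_{X_i}$ contains at most $k-1$ other sample points. Then $C_{n,k}=\sum_iI_i$ almost surely, and $p_n:=\E I_1=\lambda_n/n\asymp1/n$.

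\begin{lemma}\label{stein}
We have $d_{TV}(C_{n,k},\Po(\lambda_n))\le CL^2/n+Cn^2\max\{\Cov(I_1,I_2),0\}$.
\end{lemma}

\begin{proof}
Let $N$ count the points $X_2,\ldots,X_n$ in $B_{X_1}$. Using independent randomness, choose $N^*\le N$ with the law of $N$ given $N\le k-1$. Select $N-N^*$ of these points uniformly, and resample them from $\mu(\cdot\,|B_{X_1}^c)$. Since $N$ is independent of $X_1$, the new sample has the law of the old one given $I_1=1$. Denote its indicators by $I_j^*$. By \cite[Theorem 1.B]{BHJ}, the distance is at most
\[
2p_n+2(n-1)\E|I_2-I_2^*|=2p_n+2(n-1)\Big(2\PP(I_2=1,I_2^*=0)+\frac{\Cov(I_1,I_2)}{p_n}\Big).
\]
If $I_2=1$ and $I_2^*=0$, then either $X_2\in B_{X_1}$ or a resampled point falls into $B_{X_2}$. Given $X_2$ and any two other points, $I_2=1$ has probability at most $Cp_n$. Hence
\[
\PP(I_2=1,I_2^*=0)\le Cp_nv+2v\,\E[NI_2]\le Cp_nnv^2\le CL^2/n^2. \qedhere
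\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Psi_j(s)=\PP(\Po(s)\le j)$, so that $\Psi_{-1}=0$. Counting the points $X_3,\ldots,X_n$ in the disjoint sets $B_x$ and $B_y\setminus B_x$ gives, with $\delta=\delta(x,y)$,
\[
\E[I_1I_2\,|\,X_1=x,X_2=y]\le(1+Cv)\,\Psi_{k-1-\ind\{y\in B_x\}}(nv)\,\Psi_{k-1}(nv\delta).
\]
The same bound holds with $x$ and $y$ exchanged. We have $\Psi_{k-1}(nv)=p_n(1+O(L^2/n))$ and $\Psi_{k-2}(nv)\le Cp_n/L$. Moreover, $\Psi_{k-1}(nv\delta)$ is bounded both by $\ee^{nv(1-\delta)}\Psi_{k-1}(nv)$ and by $C\ee^{-nv\delta/2}$. Therefore
\begin{align*}
n^2\Cov(I_1,I_2)\le{}&\frac{CL^2}{n}+C\int_{\{\delta>\varepsilon_n\}}\big(\ee^{nv(1-\delta)}-1\big)\dd\mu^2+Cn\,\mu^2\{y\notin B_x,\,x\notin B_y,\,\delta\le\varepsilon_n\}\\
&+\ind\{k\ge2\}\,\frac{Cn}{L}\int_{\{y\in B_x\}}\ee^{-nv\delta/2}\dd\mu^2 .
\end{align*}
In the first integral, the pairs with $1-\delta<L^{-\beta}$ contribute $O(L^{1-\beta})$. By Proposition \ref{P1} and $v\ee^{nv}\le CL^k$, the remaining pairs contribute at most $CL^k\exp(L^{1-1/200}-nv\varepsilon_n)=O(L^{1-\beta})$. The next term is $O(L^{1-\beta})$ by Proposition \ref{P3}. By Proposition \ref{P2}, the last integral is at most
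\[
\int_0^\infty\tfrac12\ee^{-s/2}\big(Cs/n+6v^{5/3}\big)\dd s\le C/n.
\]
Since $\beta$ is arbitrary, Lemma \ref{stein} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $k=1$, \eqref{mean} gives $\lambda_n=\ee^{-t}+O(L^2/n)$. In general it gives
\[
\lambda_n=\ee^{-t}(nv/L)^{k-1}\big(1+O(1/L)\big)=\ee^{-t}\Big(1+(k-1)^2\frac{\log L}{L}+O(1/L)\Big).
\]
The derivative of $\PP(\Po(\lambda)=j)$ at $\lambda=\ee^{-t}$ is $\PP(Z=j-1)-\PP(Z=j)$. By unimodality,
\[
d_{TV}(\Po(\ee^{-t}+h),Z)=2|h|\max_j\PP(Z=j)+O(h^2).
\]
Now apply Theorem \ref{main}. For the last assertion, note that $\{P_{n,k}\le v\}=\{C_{n,k}=0\}$.
\end{proof}

\subsection{Log-concave measures and boundary layers}

For a probability measure $\nu$, let $m_\nu$ be its barycenter and $\Sigma_\nu$ its covariance matrix. Put $|h|_\nu^2=\ip{\Sigma_\nu h}{h}$, write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$, and let $\KL$ denote relative entropy. Log-concavity is preserved by taking marginals and by conditioning on convex sets. If $\nu$ is log-concave and $q$ is concave, then $u\mapsto\nu(q\ge u)$ is log-concave.

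We use the following known facts about a measure $\nu$ with a log-concave density. All constants in them are absolute.

\begin{itemize}
\item[(F1)] (\cite{CW}) A nonzero polynomial $P$ of degree at most $j\in\{1,2\}$ satisfies
\[
\nu(|P|\le u\|P\|_\nu)\le Cu^{1/j},\qquad \nu(|P|\ge u\|P\|_\nu)\le C\exp(-cu^{1/j}).
\]
In particular, $\nu(|P|\le u)\ge\tau$ implies $\|P\|_\nu\le C\tau^{-j}u$.

\item[(F2)] (See \cite{LV}.) Every half-space containing $m_\nu$ has measure at least $1/\ee$. An isotropic log-concave density on $\RR$ or $\RR^2$ is at most $C\ee^{-c|z|}$. Consequently,
\[
\nu\big(\ip{h}{z-m_\nu}\ge c|h|_\nu\big)\ge c,\qquad \log\int\ee^{\ip{h}{z-m_\nu}}\dd\nu\ge c|h|_\nu-C.
\]

\item[(F3)] (\cite[Theorem 1.2]{Le}) For symmetric $N$,
$\Var_\nu\ip{N(z-m_\nu)}{z-m_\nu}\le8\|\Sigma_\nu^{1/2}N\Sigma_\nu^{1/2}\|_\HS^2$.
Expanding around $m_\nu$ gives, with $T=\int zz^\top\dd\nu$,
\[
\sd_\nu\ip{Nz}{z}\le4\|T^{1/2}NT^{1/2}\|_\HS,\qquad \sd_\nu\big(|z-y|^2\big)\le3\|\Sigma_\nu\|_\HS+2|y-m_\nu|_\nu .
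\]

\item[(F4)] (\cite{KL}) An isotropic log-concave density on $\RR^j$ is at most $C^j$.

\item[(F5)] (\cite{BL}) If the density of $\nu$ is $\ee^{-\theta|z|^2/2}$ times a log-concave function, then $\theta\Sigma_\nu\preceq I$.
\end{itemize}

\begin{lemma}\label{comp}
Let $\xi$ and $\nu$ have log-concave densities, with $\KL(\xi\|\nu)\le T$ and $T\ge1$.
\begin{enumerate}
\item[a)] $\|P\|_\xi\le CT^j\|P\|_\nu$ for polynomials of degree at most $j\in\{1,2\}$. This also holds for every probability measure $\xi\le\ee^T\nu$, log-concave or not.
\item[b)] $\Sigma_\xi\succeq c\,\Sigma_\nu^{1/2}\Pi\Sigma_\nu^{1/2}$ for an orthogonal projection $\Pi$ of corank at most $2T$. Each $|\cdot|_\xi$-ball of radius $R$ is covered by $\ee^{CT}$ balls of radius $CR$ for $|\cdot|_\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The inequality $\xi(A)\log(1/\nu(A))\le T+\log2$ and the tail bound in (F1) give $\xi(|P|\ge CT^j\|P\|_\nu)\le1/2$. Now apply (F1) to $\xi$. If $\xi\le\ee^T\nu$, integrate the tail bound directly.

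b) Change coordinates so that $\nu$ is isotropic, and let $s_i$ be the eigenvalues of $\Sigma_\xi$. Project onto the eigenvectors with $s_i<c_0$. This does not increase relative entropy. The marginal of $\xi$ has entropy at most $\frac12\sum_{s_i<c_0}\log(2\pi\ee s_i)$, and the density of the marginal of $\nu$ is bounded by (F4). For a suitable absolute $c_0\le1$, we obtain $\sum_{s_i<c_0}\log(c_0/s_i)\le2T$.

So at most $2T$ of the $s_i$ are below $c_0/\ee$, which gives $\Pi$. In the span of these eigenvectors, a volume comparison covers $\{\sum s_ih_i^2\le R^2\}$ by $\prod(3/\sqrt{s_i})\le\ee^{CT}$ balls of radius $R$. The remaining coordinates lie in one ball of radius $CR$.
\end{proof}

Call $q(z)=r^2-|z-y|^2$ \emph{admissible} if its ball $B=\{q\ge0\}$ satisfies $v/2\le\mu(B)\le2v$. Put $\omega_q=\mu_0(\cdot\,|B)$, and let $-1/\sigma_q$ be the right derivative at $0$ of the concave function $u\mapsto\log\mu_0(q\ge u)$. Then $0<\sigma_q<\infty$, and
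\begin{equation}\label{tangent}
\mu_0(q\ge u)\le\mu_0(B)\,\ee^{-u/\sigma_q},\qquad u\in\RR.
\end{equation}
For $q_x(z):=r_x^2-|z-x|^2$, we write $\omega_x$ and $\sigma_x$. The difference of two admissible functions is affine.

\begin{lemma}\label{layer}
Let $q$ be admissible, with ball $B$.
\begin{enumerate}
\item[a)] If $D$ is convex, $\mu_0(D)\ge3\mu_0(B)$ and $0<u\le\sigma_q$, then both $D\cap\{-u\le q<0\}$ and $D\cap\{0\le q<u\}$ have $\mu_0$-measure at least $c\,\omega_q(D)^2uv/\sigma_q$.
\item[b)] There is a constant $\varepsilon_0>0$ such that $\mu(B\triangle B_x)\le6\varepsilon_0v$ implies that $\|q\|_{\omega_x}$, $\sd_{\omega_x}(q)$ and $\int q\dd\omega_x$ are all $\asymp\sigma_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that, for $D$ as in a) and $0<u\le T$,
\begin{equation}\label{needle}
\mu_0(D\cap\{-u\le q<0\})\ge\frac{u}{48T}\,\mu_0(D\cap\{0\le q\le T\}).
\end{equation}
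By the localization lemma \cite{LS,FG}, it suffices to prove this for a log-concave density $\varphi$ on a line that puts more mass outside $B$ than inside. On the line we may write $q(s)=(s-a)(b-s)$ with $w_0:=\int_a^b\varphi>0$. By symmetry, assume $\int_b^\infty\varphi\ge w_0/2$.

If $\varphi(s)=M\varphi(b)$ for some $s\in[a,b)$ and $M>1$, then log-concavity gives $\int_s^b\varphi\ge(M-1)\int_b^\infty\varphi$. Hence $\varphi\le3\varphi(b)$ on $[a,b]$. Put $\tau=\min\{b-a,T/(b-a)\}$. The set $\{0\le q\le T\}$ has length at most $4\tau$, so its mass is at most $\min\{w_0,12\tau\varphi(b)\}$.

With $l=u\tau/(2T)$, we have $-u\le q<0$ on $(b,b+l]$. If $\varphi(b+l)\ge\varphi(b)/2$, this interval has mass at least $l\varphi(b)/2$. Otherwise $\varphi(s+l)\le\varphi(s)/2$ for all $s\ge b$, and the interval has mass at least $w_0/4$. This proves \eqref{needle}.

a) For the outer layer, take $T=\sigma_q\log(3/\omega_q(D))$ in \eqref{needle} and use \eqref{tangent}. The function $F(u)=\mu_0(D\cap\{q\ge u\})$ satisfies $F(u)F(-u)\le F(0)^2$. Hence $F(0)-F(u)\ge\frac12\min\{F(0),F(-u)-F(0)\}$, which settles the inner layer.

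b) Take $D=\RR^d$ and let $u\to0$ in \eqref{needle}. With \eqref{tangent}, this gives
\[
1-\ee^{-T/\sigma_q}\le\omega_q(q\le T)\le CT/\sigma_q,\qquad T>0.
\]
So for a small constant $\tau$, the events $\{0\le q\le\tau\sigma_q\}$ and $\{2\tau\sigma_q\le q\le2\sigma_q\}$ have $\omega_q$-probability at least $c$. The same holds under $\omega_x$, which is $C\varepsilon_0$-close to $\omega_q$ in total variation. Therefore $\sd_{\omega_x}(q)\ge c\sigma_q$, and $\|q\|_{\omega_x}\le C\sigma_q$ by (F1). Finally, the negative part of $q$ has $\omega_x$-mean at most $C\sqrt{\varepsilon_0}\,\sigma_q$, by the Cauchy--Schwarz inequality.
\end{proof}

For $a\ne0$, let $\phi_x(a)$ be the $\mu_0$-measure of the half-space on which $\ip{a}{z}$ exceeds its $\omega_x$-median. The function $\phi_x$ is continuous, and $\phi_x(-a)=1-\phi_x(a)$. We call $a$ a \emph{cap direction} of $x$ if $\phi_x(a)\le C_0v$, where the constant $C_0$ is fixed in the next proof.

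\begin{lemma}\label{tube}
Let $\varepsilon\le\varepsilon_0$ (with $\varepsilon_0$ small enough) and $\mathcal A\subset\{y:\delta(x,y)\le\varepsilon,\ \sigma_y\le\bar\sigma\}$. In the norm $|\cdot|_{\omega_x}$, the set $\mathcal A$ has diameter at most $C\bar\sigma$. It lies within distance $C\varepsilon\bar\sigma$ either of a point or of a line parallel to a cap direction of $x$.
\end{lemma}

\begin{proof}
Write $\omega=\omega_x$. The diameter bound follows from $2|y-y'|_\omega=\sd_\omega(q_y-q_{y'})$ and Lemma \ref{layer}\,b).

Let $q,q'$ be convex combinations of three functions $q_y$, $y\in\mathcal A$. Their balls $B,B'$ lie between the intersection and the union of the three balls. They therefore differ from $B_x$ by $\mu$-measure at most $6\varepsilon v$, and $\sigma_q,\sigma_{q'}\le C\bar\sigma$ by Lemma \ref{layer}\,b). Let $a$ be the difference of their centers. We claim that, for a large constant $C_1$,
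\begin{equation}\label{chord}
|a|_\omega\ge C_1\varepsilon\bar\sigma\quad\Longrightarrow\quad\text{$a$ or $-a$ is a cap direction.}
\end{equation}

Exchanging $q$ and $q'$ if necessary, assume that the $\omega$-median $b$ of $\ell=q-q'$ is nonnegative. By (F2), we have $\omega(\ell\ge b+2u)\ge1/4$ for $u=c|a|_\omega$. The half-space $D=\{\ell\ge b+u\}$ satisfies $\omega_q(D)\ge1/5$ and $D\cap\{0\le q<u\}\subset B\setminus B'$. If $\mu_0(D)\ge3\mu_0(B)$, Lemma \ref{layer}\,a) gives $\min\{1,u/\sigma_q\}\le C\varepsilon$. This is false for large $C_1$ and small $\varepsilon_0$. Thus $\mu_0(D)\le Cv$, and
\[
\mu_0(\ell\ge b)\le\mu_0(D)^2/\mu_0(\ell\ge b+2u)\le C_0v .
\]
This proves \eqref{chord}.

Now consider a nondegenerate triangle with vertices in $\mathcal A$. By the intermediate value theorem, some direction $a$ in its plane has $\phi_x(a)=1/2$. Some segment from a vertex to the opposite side is parallel to $a$. By \eqref{chord}, this segment is shorter than $C_1\varepsilon\bar\sigma$, and hence so is the shortest altitude.

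If the diameter of $\mathcal A$ is at most $2C_1\varepsilon\bar\sigma$, we are done. Otherwise, choose $y_1,y_2\in\mathcal A$ at distance at least half the diameter. By \eqref{chord}, their line is parallel to a cap direction. In any triangle $y_1y_2y$ with $y\in\mathcal A$, the altitude over $y_1y_2$ is at most twice the shortest one.
\end{proof}

\subsection{Proof of Proposition \ref{P1}}\label{s1}

\paragraph{Gaussian tilts}
For $\theta>0$, let $\nu_y$ be the log-concave probability measure given by
\[
\frac{{\rm d}\nu_y}{{\rm d}\mu_0}(z)=\exp\Big(\theta\ip{y}{z}-\frac\theta2|z|^2-G(y)\Big)=\frac{\ee^{\theta q_y(z)/2}}{\int\ee^{\theta q_y/2}\dd\mu_0}.
\]
The normalizing function $G$ is convex. For fixed $\xi$, the function $y\mapsto\KL(\xi\|\nu_y)$ differs from $G$ by an affine function. We first show that a few values of $\theta$ serve nearly all balls.

\begin{lemma}\label{grid}
There are a set $\Theta$ of at most $CL^2$ numbers and a set $\mathcal N$ with $\mu(\mathcal N)\le v^2$ with the following property. For each $y\notin\mathcal N$, some $\theta\in\Theta$ satisfies
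\begin{equation}\label{adapted}
1\le\theta\sigma_y\le2,\qquad\int\ee^{\theta q_y/2}\dd\mu_0\le CLv .
\end{equation}
\end{lemma}

\begin{proof}
If $\theta\sigma_y/2=1-s$ with $1/L\le s\le2/L$, then \eqref{tangent} gives
\[
\int\ee^{\theta q_y/2}\dd\mu_0\le\int_\RR\frac\theta2\ee^{\theta u/2}\min\{1,\mu_0(B_y)\ee^{-u/\sigma_y}\}\dd u=\frac{\mu_0(B_y)^{1-s}}{s}\le CLv .
\]
So it suffices to confine $\log\sigma_y$ to an interval of length $CL$ for $y\notin\mathcal N$, and to take a geometric progression for $\Theta$.

Let $V(y)=\Var_{\mu_0}(q_y)$. Lemma \ref{layer}\,b) gives $V(y)\ge cv\sigma_y^2$. By (F1), $cv\le\mu_0(|q_y|\le\sigma_y)\le C(\sigma_y^2/V(y))^{1/4}$. Thus $|\log(V(y)/\sigma_y^2)|\le CL$. Finally, $V$ is a quadratic polynomial in $y$. By (F1), $v^5\le V(y)/\|V\|_{\mu_0}\le1/v$ outside a set of $\mu$-measure at most $v^2$.
\end{proof}

\paragraph{The main estimate}
The next lemma bounds the mass of a set of centers whose tilts are all close to one measure. It rules out the behavior of Remark \ref{example}.

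\begin{lemma}\label{key}
Let $\theta>0$ and $u\ge1$, and let $\xi$ be a log-concave probability measure concentrated on a set $S$. Let $A$ be a convex set with $\mu_0(A)>0$ such that $\KL(\xi\|\nu_y)\le u$ for all $y\in A$. Then
\[
\mu_0(A)\le\mu_0(S)\exp(Cu^6).
\]
If moreover $\mu_0(A)\ge\mu_0(S)\ee^{-u}$, then $\rho=\mu_0(\cdot\,|A)$ and $w=m_\rho$ satisfy $\KL(\rho\|\nu_w)\le Cu^{14}$.
\end{lemma}

\begin{proof}
Put $\nu=\nu_w$, $m=m_\nu$ and $\KK=\theta\Sigma_\nu$. By (F5), the eigenvalues $\kappa_i$ of $\KK$ lie in $(0,1]$. Since $w\in A$, we have $\KL(\xi\|\nu)\le u$. Also,
\[
\int\Big(\log\int\ee^{\theta\ip{y-w}{z-m}}\nu({\rm d}z)\Big)\rho({\rm d}y)=\int G\dd\rho-G(w)=\int\KL(\xi\|\nu_y)\,\rho({\rm d}y)-\KL(\xi\|\nu)\le u .
\]
By (F2), $\theta\int|y-w|_\nu\dd\rho\le Cu$. Applying (F1) to $\rho$, we get
\begin{equation}\label{R}
\theta\tr(\KK\Sigma_\rho)=\theta^2\int|y-w|_\nu^2\dd\rho\le R^2,\qquad R:=Cu\ge1 .
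\end{equation}

\emph{Step 1: choosing directions.} Let $b(\kappa)=\sum_i\kappa_i\min\{\kappa_i,\kappa\}$ and $\kappa_0=c_1R^{-4}$, with a small constant $c_1$. Let $\kappa_*$ be the largest $\kappa\le\kappa_0$ with $b(\kappa)\le2R^2$. By spectral calculus, define
\[
M=\min\{I,\KK/\kappa_*\},\qquad N=\KK(I-M).
\]
Then $0\preceq N\preceq\kappa_0I$ and $\|N\|_\HS^2\le2R^2$. Further, $\tr(M\KK)=b(\kappa_*)/\kappa_*\ge\tr\KK^2$, while $\theta\tr(M\Sigma_\rho)\le R^2/\kappa_*$ by \eqref{R}. Either $b(\kappa_*)=2R^2$ or $\kappa_*=\kappa_0$, and in both cases
\begin{equation}\label{gain}
\tr(M\KK)-\theta\tr(M\Sigma_\rho)\ge\tfrac12\tr\KK^2-CR^6 .
\end{equation}

\emph{Step 2: removing the tilt in the directions of small variance.} Put $\zeta=\Sigma_\nu^{-1/2}(z-m)$ and
\[
Y=\tfrac12\big(\ip{N\zeta}{\zeta}-\tr N\big),\qquad\psi(s)=\log\int\ee^{sY}\dd\nu,\qquad\pi_s=\ee^{sY-\psi(s)}\nu .
\]
We have $\ip{N\zeta}{\zeta}=\theta\ip{(I-M)(z-m)}{z-m}$ and $M\succ0$. Hence $\psi$ is smooth on $[0,1]$, and each $\pi_s$, $0\le s\le1$, is log-concave. Also $\psi(0)=\psi'(0)=0$. We claim that
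\begin{equation}\label{boot}
\psi''(s)=\Var_{\pi_s}(Y)\le16R^2,\qquad0\le s\le1 .
\end{equation}
Let $T_s=\int\zeta\zeta^\top\dd\pi_s$, so that $T_0=I$. Two applications of (F3) give
\begin{align*}
\sqrt{\psi''(s)}&\le2\|T_s^{1/2}NT_s^{1/2}\|_\HS=2\|N^{1/2}T_sN^{1/2}\|_\HS\le2\sqrt2R+2\kappa_0\|T_s-I\|_\HS,\\
\|T_s'\|_\HS&=\sup_{E=E^\top,\ \|E\|_\HS=1}\Cov_{\pi_s}\big(\ip{E\zeta}{\zeta},Y\big)\le4\|T_s\|_{\rm op}\sqrt{\psi''(s)} .
\end{align*}
Suppose that $\psi''\le16R^2$ on $[0,s]$. For $r\le s$, we have $\KL(\pi_r\|\nu)=r\psi'(r)-\psi(r)\le16R^2$, so $\|T_r\|_{\rm op}\le CR^4$ by Lemma \ref{comp}\,a). Then $\|T_s-I\|_\HS\le CR^5$. For small $c_1$, this gives $\sqrt{\psi''(s)}\le3R$. The claim follows by continuity. In particular, $0\le\psi(1)\le8R^2$ and $\|Y\|_{\pi_1}\le CR^2$.

\emph{Step 3: comparing entropies.} With $g(z)=\theta|z-w|^2/2$, we have
$\log({\rm d}\nu/{\rm d}\mu_0)=\KL(\nu\|\mu_0)+\int g\dd\nu-g$. Therefore
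\[
\log\frac1{\mu_0(A)}=\KL(\rho\|\mu_0)=\KL(\rho\|\pi_1)+\KL(\nu\|\mu_0)+\int g\dd\nu-\int g\dd\rho+\int Y\dd\rho-\psi(1).
\]
Because $w$ is the barycenter of $\rho$,
\[
2\!\int g\dd\nu=\tr\KK+\theta|m-w|^2,\qquad2\!\int g\dd\rho=\theta\tr\Sigma_\rho,\qquad2\!\int Y\dd\rho\ge\theta\tr\big((I-M)\Sigma_\rho\big)-\tr N .
\]
Put $V=\tr\KK^2+\theta|m-w|^2$. Then \eqref{gain} yields
\[
\log\frac1{\mu_0(A)}\ge\KL(\rho\|\pi_1)+\KL(\nu\|\mu_0)+\frac V4-Cu^6 .
\]
On the other hand, $\Var_\nu(g)\le CV$ by (F3) and $\KK\preceq I$. So Lemma \ref{comp}\,a) gives
\[
\log\frac1{\mu_0(S)}\le\KL(\xi\|\mu_0)=\KL(\xi\|\nu)+\KL(\nu\|\mu_0)+\int g\dd\nu-\int g\dd\xi\le u+\KL(\nu\|\mu_0)+Cu^2\sqrt V .
\]
Since $Cu^2\sqrt V\le V/4+Cu^4$, we arrive at
\[
\KL(\rho\|\pi_1)\le\log\frac{\mu_0(S)}{\mu_0(A)}+Cu^6 .
\]
This proves the first assertion. Under the additional hypothesis, $\KL(\rho\|\pi_1)\le Cu^6$. Lemma \ref{comp}\,a) then shows that
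\[
\KL(\rho\|\nu)\le\KL(\rho\|\pi_1)+\int Y\dd\rho\le Cu^6+Cu^{12}\|Y\|_{\pi_1}\le Cu^{14}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We may assume that $\mu_0(S)>0$. Put $\omega=\mu_0(\cdot\,|S)$ and fix $\theta\in\Theta$. Write $\wedge$ for the minimum of measures and $\|\cdot\|$ for total mass. For $p\ge\log L$, let
\[
\CC(p)=\{y:\|\omega\wedge\nu_y\|\ge\ee^{-p}\},\qquad F(p)=\mu_0(\CC(p)).
\]
If $y$ satisfies \eqref{adapted}, both $\omega$ and $\nu_y$ have $\mu_0$-density at least $c/(Lv)$ on $S\cap B_y$. If in addition $\mu(S\cap B_y)\ge vL^{-\beta}$, then $y\in\CC(p_0)$ with $p_0=(\beta+2)\log L$. We bound $F(p_0)$ by a recursion in $p$.

\emph{Step 1: nearby points of $\CC(p)$.} For $y\in\CC(p)$, let $\xi_y$ be $\omega\wedge\nu_y$ normalized to mass one. It is log-concave, and $\KL(\xi_y\|\omega)\le p$ and $\KL(\xi_y\|\nu_y)\le p$.

For $y,y'\in\CC(p)$, the function $\ell=\log({\rm d}\nu_y/{\rm d}\nu_{y'})$ is affine with gradient $\theta(y-y')$. From $\KL(\xi_y\|\nu_{y'})\ge0$, we get $\int\ell\dd\xi_y\ge-p$. By Lemma \ref{comp}\,a), the means of $\ell$ under $\xi_y$ and under $\xi_{y'}$ are within $Cp\theta|y-y'|_\omega$ of its $\omega$-mean. Hence
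\begin{equation}\label{near}
\KL(\xi_{y'}\|\nu_y)=\KL(\xi_{y'}\|\nu_{y'})-\int\ell\dd\xi_{y'}\le2p+Cp\,\theta|y-y'|_\omega .
\end{equation}

\emph{Step 2: passing to midpoints.} The function $h_y={\rm d}(\omega\wedge\nu_y)/{\rm d}\omega$ takes values in $[0,1]$, so $\|\omega\wedge\nu_y\wedge\nu_{y'}\|\ge\int h_yh_{y'}\dd\omega$. By Jensen's inequality, the $\mu_0\otimes\mu_0$-average of the right side over $\CC(p)^2$ is at least $\ee^{-2p}$. So the pairs with $\|\omega\wedge\nu_y\wedge\nu_{y'}\|\ge\ee^{-3p}$ have measure at least $\ee^{-3p}F(p)^2$.

Write such a pair as $w\pm h$. At the level of densities,
\[
\sqrt{\nu_{w+h}\nu_{w-h}}=\ee^{-J_w(h)}\nu_w,\qquad J_w(h):=\tfrac12\big(G(w+h)+G(w-h)\big)-G(w)\ge0 .
\]
It follows that $w\in\CC(3p)$, and that $h$ lies in the symmetric convex set $U_w=\{J_w\le3p\}$.

\emph{Step 3: bringing the two points together.} Fix any $w\in\CC(3p)$ and $h\in U_w$. Let $\ell=\theta\ip{h}{z-m_{\nu_w}}$. The numbers $\log\int\ee^{\pm\ell}\dd\nu_w$ are nonnegative with sum $2J_w(h)$, so each is at most $6p$. By Markov's inequality, ${\rm d}\nu_{w\pm h}/{\rm d}\nu_w\ge\ee^{-16p}$ outside a set of $\nu_w$-measure at most $\ee^{-4p}$. Therefore $w\pm h\in\CC(20p)$.

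Moreover, $\theta|h|_{\nu_w}\le Cp$ by (F2), and hence $\theta|h|_{\xi_w}\le Cp^2$ by Lemma \ref{comp}\,a). By Lemma \ref{comp}\,b), the set $U_w$ is covered by $\ee^{Cp}$ translates of $\mathcal E=\{h:\theta|h|_\omega\le Cp^2\}$. The density $\ind_{U_w}(h)f_0(w+h)f_0(w-h)$ is even and log-concave. By Anderson's inequality \cite{An}, no translate of $\mathcal E$ carries more mass than $\mathcal E$ itself. Integrating over $w$, we obtain
\[
\ee^{-3p}F(p)^2\le\ee^{Cp}\,(\mu_0\otimes\mu_0)\big\{(y,y')\in\CC(20p)^2:\theta|y-y'|_\omega\le Cp^2\big\}.
\]
For fixed $y'$, \eqref{near} places $y$ in the convex set $\{y:\KL(\xi_{y'}\|\nu_y)\le Cp^3\}$. By Lemma \ref{key}, this set has measure at most $Lv\exp(Cp^{18})$. Thus
\[
\log\frac{F(p)}v\le\frac12\log\frac{F(20p)}v+Cp^{18}.
\]
Iterate this $j=\lfloor\log L/(40\log20)\rfloor$ times, and use $F\le1$. The result is
\[
\log\frac{F(p_0)}v\le2^{-j}L+C(20^jp_0)^{18}\le3L^{1-1/180}.
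\]
Summing over $\theta\in\Theta$ and adding $\mu(\mathcal N)$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P2}}\label{s2}

For given $x$, write $\omega=\omega_x$, $m=m_\omega$, $\Sigma=\Sigma_\omega$ and $s=\|\Sigma\|_\HS$. Let $\eta>0$ be a small constant. Call $x$ a \emph{tip} if it has a cap direction $a$ with $|a|_\omega=1$ such that the unit vector $\hat a=\Sigma^{1/2}a$ satisfies
\begin{equation}\label{tip}
|\Sigma\hat a|^2\ge(1-\eta^2)s^2 .
\end{equation}
We show that the tips have $\mu$-measure at most $6v^{2/3}$, and that every other $x$ satisfies
\begin{equation}\label{nontip}
\omega\{y:\delta(x,y)\le\varepsilon\}\le C\varepsilon .
\end{equation}
Since $\mu(B_x)=v$, these two statements imply the proposition.

\paragraph{Points that are not tips}
We may assume that $\varepsilon\le\varepsilon_0$. Put $W(y)=s+|y-m|_\omega$. If $\delta(x,y)\le\varepsilon$, then $\sigma_y\le C\sd_\omega(q_y)\le CW(y)$ by Lemma \ref{layer}\,b) and (F3). For $j\ge0$, apply Lemma \ref{tube} to
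\[
\mathcal A_j=\{y:\delta(x,y)\le\varepsilon,\ 2^js\le W(y)<2^{j+1}s\}.
\]
If it gives a point $y_0$, put $\Phi(y)=\Sigma^{1/2}(y-y_0)$. If it gives a line $y_0+\RR a$, let $\Phi(y)$ be the component of this vector orthogonal to $\hat a$. In both cases $|\Phi|\le r:=C\varepsilon2^js$ on $\mathcal A_j$. Since $x$ is not a tip, $\tr\Cov_\omega(\Phi)\ge\eta^2s^2$.

Let $g$ be a standard Gaussian vector. By (F1), $\sd_\omega\ip{g}{\Phi}\ge c\eta s$ with probability at least $1/2$. For each $y\in\mathcal A_j$, we have $|\ip{g}{\Phi(y)}|\le10r$ with probability at least $0.99$. By Fubini's theorem, there is a $g$ with $\sd_\omega\ip{g}{\Phi}\ge c\eta s$ whose slab $D=\{|\ip{g}{\Phi}|\le10r\}$ contains at least a third of the $\omega$-mass of $\mathcal A_j$.

The density bounds in (F2) give $\omega(D)\le Cr/(\eta s)$ and $\int_D\ip{h}{y-m}^2\dd\omega\le Cr|h|_\omega^2/(\eta s)$ for every $h$. Sum the latter over the rows $h$ of $\Sigma^{1/2}$. This gives $\int_DW^2\dd\omega\le Crs/\eta$, whence $\omega(\mathcal A_j)\le C\varepsilon2^{-j}/\eta$. Summing over $j$ proves \eqref{nontip}.

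\paragraph{Tips are rare}
For each tip $x$, choose $a$ measurably, and put $H_J=\{z:\ip{a}{z-m}\ge-J\}$. Let $b$ be the $\omega$-median of $\ip{a}{z}$. Then $\mu_0(\ip{a}{z}\ge b)\le C_0v$, while $\mu_0(\ip{a}{z}\ge b+c)\ge cv$ by (F2). Log-concavity gives $\mu_0(H_J)\le C_Jv$ for fixed $J\ge2$.

If $|h|_\omega=1$, the set
\[
S_0=\{z\in B_x:|\ip{a}{z-m}|\le2,\ |\ip{h}{z-m}|\le2\}
\]
lies in $H_J$ and has $\omega(S_0)\ge1/2$. So (F1), applied to $\mu_0(\cdot\,|H_J)$, yields
\begin{equation}\label{capmom}
\int_{H_J}\ip{h}{z-m}^2\dd\mu_0\le C_Jv .
\end{equation}

Let $x'$ be another point, and write $\omega'=\omega_{x'}$ and $m'=m_{\omega'}$. Say that $x'$ is \emph{behind} $x$ if $\ip{a}{m-m'}\ge1$. If it is not, then $\omega'(H_2)\ge1/\ee$ by (F2). By Proposition \ref{P1}, the points that are not behind $x$ therefore have $\mu$-measure at most $v^{2/3}$.

Suppose now that $x'$ is behind $x$, and put $\tau=1/\ip{a}{m-m'}\le1$. By (F2), the set $\{\ip{a}{z-m}\ge c|a|_{\omega'}-1/\tau\}$ has $\mu_0$-measure at least $cv$. So \eqref{capmom} with $h=a$ gives $|a|_{\omega'}\le C/\tau$. The set
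\[
S'=\{z\in B_{x'}:\ip{h}{z-m'}\ge0,\ \ip{a}{z-m'}\ge-3|a|_{\omega'}\}
\]
has $\omega'(S')\ge1/\ee-1/9$. By \eqref{BM}, the set $(1-\tau)S_0+\tau S'$ has $\mu_0$-measure at least $cv$. It lies in $H_J$ for a constant $J$, and on it $\ip{h}{z-m}\ge\tau\ip{h}{m'-m}-2$. Thus \eqref{capmom} shows that $\tau\ip{h}{m'-m}\le C$ whenever $|h|_\omega=1$. In other words, the vector $\zeta=\tau\Sigma^{-1/2}(m'-m)$ satisfies
\[
|\zeta|\le C,\qquad\ip{\hat a}{\zeta}=-1,
\]
where $C$ does not depend on $\eta$.

Let $e_1$ be a unit eigenvector of $\Sigma$ for its largest eigenvalue. By \eqref{tip}, the other eigenvalues are at most $2\eta$ times the largest, and $|\hat a-e_1|\le2\eta$ for a suitable sign of $e_1$. Hence the angle between $m'-m=\tau^{-1}\Sigma^{1/2}\zeta$ and $-e_1$ is at most $C\sqrt\eta$. We fix $\eta$ so that this angle is less than $\pi/6$.

If the tips had $\mu$-measure larger than $6v^{2/3}$, a union bound would give three tips, each behind the other two. Their barycenters would form a triangle with all angles less than $\pi/3$, which is impossible. \qed

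\subsection{Proof of Proposition \ref{P3}}\label{s3}

Write $\varepsilon=\varepsilon_n$. In this section, $\Gamma$ denotes a quantity of size at most $C(\log L)^C$ that may change from line to line. Note that $\Gamma\varepsilon\to0$. Every pair $(x,y)$ can be ordered so that $\mu_0(q_x\le q_y)\ge1/2$. It therefore suffices to show that, for each $x$, the set
\[
Y_0=\{y\notin B_x:\ \delta(x,y)\le\varepsilon,\ \mu_0(q_x\le q_y)\ge1/2\}
\]
has $\mu(Y_0)\le vL^{-\beta}$. Assume the contrary, and put $\omega=\omega_x$. We will find $y\in Y_0$ such that a substantial part of $Y_0$ lies deep inside $B_y$, and then deduce that $\delta(x,y)>\varepsilon$.

\emph{Step 1: a small piece of $Y_0$.} By Lemmas \ref{grid} and \ref{tube} and the pigeonhole principle, there are $\theta=1/\sigma$ and $Y_1\subset Y_0$ with $\mu_0(Y_1)\ge vL^{-C}$, such that \eqref{adapted} holds on $Y_1$ and $Y_1$ has $|\cdot|_\omega$-diameter at most $C\varepsilon\sigma$. For $y\in Y_1$, Lemma \ref{layer}\,b) gives
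\begin{equation}\label{posmean}
\int q_y\dd\omega\ge c\sigma .
\end{equation}
Consequently,
\[
\KL(\omega\|\nu_y)=\log\frac{\int\ee^{\theta q_y/2}\dd\mu_0}{\mu_0(B_x)}-\frac\theta2\int q_y\dd\omega\le\log(CL).
\]
This bound extends to the convex hull $A$ of $Y_1$. Apply Lemma \ref{key} with $\xi=\omega$ and $u=C\log L$. With $\rho=\mu_0(\cdot\,|A)$ and $\nu=\nu_{m_\rho}$, we obtain
\[
\mu_0(A)\le v\ee^\Gamma,\qquad\KL(\rho\|\nu)\le\Gamma,\qquad\KL(\omega\|\nu)\le\Gamma .
\]
By two applications of Lemma \ref{comp}\,a), the inequality $\|P\|_{\rho'}\le\Gamma\|P\|_\nu$ holds for all polynomials $P$ of degree at most two, whenever $\rho'$ is $\mu_0$ conditioned on a subset of $A$ of measure at least $v\ee^{-\Gamma}$. It also holds for $\rho'=\omega$.

\emph{Step 2: comparing traces.} Put $\Sigma=\Sigma_\nu$. Lemma \ref{comp}\,b) provides projections $\Pi_1,\Pi_2$ of corank at most $\Gamma$ such that
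\[
c\,\|\Pi_1\Sigma\Pi_2\|_\HS^2\le\tr(\Sigma_\rho\Sigma_\omega)=\int|y-m_\rho|_\omega^2\dd\rho\le C\varepsilon^2\sigma^2 .
\]
The matrix $\Sigma-\Pi_1\Sigma\Pi_2$ has rank $j\le\Gamma$. Let $Q$ be the orthogonal projection that kills the top $j$ eigenvectors of $\Sigma$. By the Eckart--Young theorem, $\|Q\Sigma\|_\HS\le C\varepsilon\sigma$.

Since $\Sigma\preceq\sigma I$, Step 1 and Markov's inequality show that $I-Q$ maps half of the mass of $Y_1$ into a $j$-dimensional ball of radius $\Gamma\sqrt\sigma$. Cover this ball by $\ee^\Gamma$ sets of diameter $\sqrt{\varepsilon\sigma}$. We obtain $Y_2\subset Y_1$ with $\mu_0(Y_2)\ge v\ee^{-\Gamma}$ such that $(I-Q)Y_2$ has diameter at most $\sqrt{\varepsilon\sigma}$. Put $\rho_2=\mu_0(\cdot\,|Y_2)$.

By (F3), the polynomial $|Q(z-m_\nu)|^2-\tr(Q\Sigma)$ has $L^2(\nu)$-norm at most $C\varepsilon\sigma$. Its means under $\rho_2$ and $\omega$ are thus at most $\Gamma\varepsilon\sigma$ in absolute value. Likewise, $|Q(m_\omega-m_\nu)|^2\le\Gamma\|Q\Sigma\|_{\rm op}\le\Gamma\varepsilon\sigma$. Therefore
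\begin{equation}\label{traces}
\tr\Sigma_{\rho_2}\le\tr(Q\Sigma)+\Gamma\varepsilon\sigma\le\tr\Sigma_\omega+\Gamma\varepsilon\sigma .
\end{equation}

\emph{Step 3: choosing $y$.} We have $r_y^2=\int q_y\dd\omega+\tr\Sigma_\omega+|y-m_\omega|^2$. By \eqref{posmean} and \eqref{traces},
\[
\iint q_y(y')\,\rho_2({\rm d}y)\rho_2({\rm d}y')=\int r_y^2\dd\rho_2-2\tr\Sigma_{\rho_2}\ge c\sigma+\tr\Sigma_\omega-\tr\Sigma_{\rho_2}\ge c\sigma/2 .
\]
Fix $y\in Y_2$ with $\int q_y\dd\rho_2\ge c\sigma/2$. By \eqref{tangent}, $\rho_2(q_y\ge u\sigma)\le\ee^{\Gamma-u/2}$, so the positive part of $q_y$ has $L^2(\rho_2)$-norm at most $\Gamma\sigma$. By the Cauchy--Schwarz inequality, $\rho_2(q_y\ge c_2\sigma)\ge1/\Gamma$ for a constant $c_2\le1$. Hence
\[
Y_3=Y_2\cap\{q_y\ge c_2\sigma\}
\]
has $\mu_0(Y_3)\ge v\ee^{-T}$ for some $T$ with $2\le T\le\Gamma$. Since $Y_3$ does not meet $B_x$, the affine function $\ell=q_x-q_y$ is at most $-c_2\sigma$ on $Y_3$.

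\emph{Step 4: the contradiction.} Put $\tau=1/T$, $u=c_2\tau\sigma/2$ and $D=\{\ell\le-u\}$. By Lemma \ref{layer}\,a), the set $O=\{-u\le q_y<0\}\setminus B_x$ has $\mu_0$-measure at least $cv/T-C\varepsilon v\ge cv/T$. On $O$ we have $\ell\le u$. Since $q_y$ is concave and $\ell$ is affine,
\[
(1-\tau)O+\tau Y_3\subset D\cap B_y,\qquad(1-\tau)\{\ell\le0\}+\tau Y_3\subset D .
\]
By \eqref{BM}, the first inclusion gives $\omega_y(D)\ge c/T$. As $\mu_0(\ell\le0)\ge1/2$, the second gives $\mu_0(D)\ge c\sqrt v\ge3\mu_0(B_y)$.

Lemma \ref{layer}\,a) now shows that $D\cap\{0\le q_y<u\}$ has $\mu_0$-measure at least $cv/T^3$. This set lies in $B_y\setminus B_x$. Hence $\varepsilon\ge\delta(x,y)\ge c/T^3$, which contradicts $\Gamma\varepsilon\to0$. \qed

\section{Concluding remarks}

For log-concave laws on Hilbert spaces and their bounded perturbations, Theorem \ref{main} answers all three questions of \cite{CHO} recalled in the introduction. Remark \ref{example} shows that a dimension-free statement needs some restriction on the shape of $\mu$. We have not optimized any exponent, and the $n_0$ produced by the proof is very large.

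Lemma \ref{stein} and the bound on $\Cov(I_1,I_2)$ that follows it hold in any separable metric space in which spheres are null sets. The three propositions, however, use the fact that $q_x-q_y$ is affine, which is special to Hilbert norms. We do not know whether Theorem \ref{main} holds for log-concave measures on arbitrary separable Banach spaces. In particular, Wiener measure on $C[0,1]$ with the supremum norm, an example mentioned in \cite{CHO}, is not covered.

\begin{thebibliography}{99}

\bibitem{An} T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proc. Amer. Math. Soc.} 6 (1955), 170--176.

\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BKL} P. Bizeul, B. Klartag and J. Lehec. Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture. arXiv:2610.05474, 2026.

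\bibitem{BSY} O. Bobrowski, M. Schulte and D. Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5 (2022), 1489--1534.

\bibitem{Bo} C. Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12 (1974), 239--252.

\bibitem{BL} H. J. Brascamp and E. H. Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J. Funct. Anal.} 22 (1976), 366--389.

\bibitem{CW} A. Carbery and J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\RR^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem{CHO} N. Chenavier, N. Henze and M. Otto. Limit laws for large $k$th-nearest neighbor balls. \emph{J. Appl. Probab.} 59 (2022), 880--894. Theorem numbers refer to the arXiv version of May 2021.

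\bibitem{El} R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23 (2013), 532--569.

\bibitem{FG} M. Fradelizi and O. Gu\'edon. The extreme points of subsets of $s$-concave probabilities and a geometric localization theorem. \emph{Discrete Comput. Geom.} 31 (2004), 327--335.

\bibitem{GHW} L. Gy\"orfi, N. Henze and H. Walk. The limit distribution of the maximum probability nearest-neighbour ball. \emph{J. Appl. Probab.} 56 (2019), 574--589.

\bibitem{K} B. Klartag. On convex perturbations with a bounded isotropic constant. \emph{Geom. Funct. Anal.} 16 (2006), 1274--1290.

\bibitem{KL} B. Klartag and J. Lehec. Affirmative resolution of Bourgain's slicing problem using Guan's bound. arXiv:2412.15044, 2024.

\bibitem{Le} B. Letwin. The KLS constant is $O(\log^{1/4}n)$. arXiv:2607.24164, 2026.

\bibitem{LS} L. Lov\'asz and M. Simonovits. Random walks in a convex body and an improved volume algorithm. \emph{Random Structures Algorithms} 4 (1993), 359--412.

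\bibitem{LV} L. Lov\'asz and S. Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30 (2007), 307--358.

\bibitem{O} M. Otto. Poisson approximation of Poisson-driven point processes and extreme values in stochastic geometry. arXiv:2005.10116, 2020.

\bibitem{OT} M. Otto and C. Th\"ale. Large nearest neighbour balls in hyperbolic stochastic geometry. arXiv:2209.12730, 2022.

\bibitem{RNI} M. Radovanovi\'c, A. Nanopoulos and M. Ivanovi\'c. Hubs in space: popular nearest neighbors in high-dimensional data. \emph{J. Mach. Learn. Res.} 11 (2010), 2487--2531.

\end{thebibliography}

\end{document}
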